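# Classical scaling: exact tail conditions and exact minimax constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishwanath and Arias-Castro proved that classical scaling recovers a configuration from noisy squared distances at the minimax rates when the noise has more than four moments. We find the necessary and sufficient conditions on i.i.d. noise for these rates. In particular, the root-mean-square rate holds if and only if the variance is finite. We also find the exact minimax constants. Classical scaling attains the constant for the uniform loss, but not for the root-mean-square loss. A simple modification attains both with any $q>2$ moments. For $1<q\le 2$ we determine the minimax rates.

## 1. Setting and previous results

Fix $p\ge1$, $\kappa>1$ and $R>\sqrt p/\kappa$. For $X\in\mathbb R^{n\times p}$ with rows $x_i$, put $H=I-\mathbf 1\mathbf 1^\top/n$ and $\Sigma=X^\top HX/n$. Let
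$$\mathbb X=\{X:\ \kappa^{-2}I\preceq\Sigma\preceq\kappa^2I,\ \ \max_i|x_i-\bar x|\le R\}.$$
(This set would be empty for $R<\sqrt p/\kappa$.) We observe $D=(d_{ij})=\Delta+\mathcal E$, where $\Delta_{ij}=|x_i-x_j|^2$. The noise $\mathcal E=(\varepsilon_{ij})$ is symmetric, with zero diagonal and independent entries above the diagonal.

Classical scaling returns $\hat X=\mathrm{CS}(D)=\hat U\hat\Lambda_+^{1/2}$, where $(\hat\Lambda,\hat U)$ are the top $p$ eigenpairs of $B=-\frac12HDH$. Since $B\mathbf 1=0$, the matrix $\hat X$ is centered.

For an $n\times p$ matrix $Z$, write $|Z|_2=\|Z\|_F/\sqrt n$ and $|Z|_\infty=\max_i|z_i|$. The losses are
$$L_*(Y)=\min_{g\text{ rigid}}|Y-g(X)|_*,\qquad *\in\{2,\infty\}.$$
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\rm row}$ for the largest absolute row sum. For symmetric matrices, $\|\cdot\|\le\|\cdot\|_{\rm row}$.

**Best previous results.** Suppose that $\|\varepsilon_{ij}\|_{L^q}\le\sigma$ for some $q>4$ and that $\|H(\mathbb E\mathcal E)H\|_{\rm row}\lesssim\sqrt n$. Vishwanath and Arias-Castro [1] prove
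$$L_2(\hat X)\lesssim\frac{\sigma\kappa}{\sqrt n},\qquad L_\infty(\hat X)\lesssim\sigma\kappa^2(\kappa+R)\sqrt{\frac{\log n}{n}},$$
with failure probability $O(n^{-2}+n^{-r})$ for $r<(q-4)/2$. Their minimax lower bounds have orders $\sigma\kappa/\sqrt n$ and $\frac{\sigma\kappa}{1+\kappa R}\sqrt{\log n/n}$. They leave open the gap in $\kappa,R$ and the treatment of heavier tails.

Their sequel [2] proves a Gumbel limit for the largest standardized row error under centered sub-exponential noise, extending the central limit theorem of [3]. In that setting it implies $L_\infty(\hat X)\le(1+o_P(1))\sigma\kappa\sqrt{\log n/(2n)}$, where $\sigma^2$ bounds the variances. The authors remark, without proof, that four moments should suffice.

Related problems have robust estimators under two moments [4, 5], exact minimax constants [6, 7], and an exact tail condition [8]. To my knowledge, neither necessary tail conditions nor exact minimax constants were known for the present problem.

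## 2. New results

For $m\ge\sigma>0$ and $b\ge0$, let $\mathcal N(q,\sigma,m,b)$ be the class of noise laws with
$$\operatorname{Var}\varepsilon_{ij}\le\sigma^2,\qquad\|\varepsilon_{ij}-\mathbb E\varepsilon_{ij}\|_{L^q}\le m,\qquad\|H(\mathbb E\mathcal E)H\|_{\rm row}\le b\sqrt n .$$
The noise of [1] is covered with $m=2\sigma$. The configuration is deterministic throughout. For a random configuration, all hypotheses are to be read conditionally on $X$. Define
$$r_2=\frac{\sigma\kappa}{2}\sqrt{\frac pn}\;\frac{\kappa R}{\sqrt{1+\kappa^2R^2}},\qquad r_\infty=\sigma\kappa\sqrt{\frac{\log n}{2n}}.$$

**Theorem 1 (general noise).** Let $q>2$, $\delta>0$ and $\beta\ge0$. There are $c,C>0$ such that, for all $n$, all $X\in\mathbb X$ and all noise in $\mathcal N(q,\sigma,m,b)$,
$$\mathbb P\Big(L_2(\hat X)>\Big(\frac{\sigma+b}2+\delta\Big)\sqrt{\frac{\operatorname{tr}\Sigma^{-1}}n}\Big)\le Cn^{2-q}.$$
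If $q\ge4$, then also
$$\mathbb P\big(L_\infty(\hat X)>(\sqrt{1+\beta}+\delta)\,r_\infty\big)\le Cn^{-\beta-c}+Cn^{2-q/2}(\log n)^{-q/2}.$$

This strengthens both upper bounds of [1]. The next theorem shows exactly how far the moment conditions can be weakened.

**Theorem 2 (necessary and sufficient conditions).** Take any sequence $X=X_n\in\mathbb X$. Let the $\varepsilon_{ij}$, $i<j$, be independent copies of an arbitrary real random variable $\xi$.

1. For either loss, $L_*(\hat X)\to0$ in probability if and only if $\mathbb P(|\xi|>t)=o(t^{-2})$.
2. $L_2(\hat X)=O_P(n^{-1/2})$ if and only if $\mathbb E\xi^2<\infty$. In that case
$$nL_2(\hat X)^2=\tfrac14\operatorname{Var}(\xi)\operatorname{tr}\Sigma^{-1}+o_P(1).$$
3. $L_\infty(\hat X)=O_P(\sqrt{\log n/n})$ if and only if $\mathbb P(|\xi|>t)=O(t^{-4}\log^2t)$.
4. For $2<\alpha<4$, $L_\infty(\hat X)=O_P(n^{2/\alpha-1})$ if and only if $\mathbb P(|\xi|>t)=O(t^{-\alpha})$.

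For example, Student $t_3$ noise preserves the $n^{-1/2}$ rate in $L_2$ but slows the uniform rate to $n^{-1/3}$.

**A corrected estimator.** Let $\psi_\tau(x)=\max(-\tau,\min(x,\tau))$. Define $\tilde X$ as follows.

1. Set $\bar D=(\psi_\tau(d_{ij}))$ with $\tau=\sqrt n/\log n$, and $\bar B=-\frac12H\bar DH$.
2. Compute $Y=\mathrm{CS}(\bar D)$, the residuals $\rho_i=\bar B_{ii}-|y_i|^2$, and their average $\bar\rho$.
3. Using a pseudoinverse if necessary, output
$$\tilde x_i=y_i+\tfrac12(\rho_i-\bar\rho)\big(Y^\top Y/n+y_iy_i^\top\big)^{-1}y_i .$$

This uses no model parameter except $p$. Let $\mathcal N_0(q,\sigma,m)$ be the class of noise laws whose off-diagonal entries have a common unknown mean $\mu\in[-m,m]$, variances at most $\sigma^2$, and $\|\varepsilon_{ij}-\mu\|_{L^q}\le m$.

**Theorem 3 (exact minimax constants).** Let $q>2$, $\delta\in(0,1)$ and $*\in\{2,\infty\}$. Take suprema over $X\in\mathbb X$ and noise in $\mathcal N_0(q,\sigma,m)$, and the infimum over all estimators. Then
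$$\text{(a)}\quad\sup\mathbb P\big(L_*(\tilde X)>(1+\delta)r_*\big)\to0,\qquad\quad\text{(b)}\quad\inf_Y\sup\mathbb P\big(L_*(Y)>(1-\delta)r_*\big)\to1.$$
Statement (b) also holds for i.i.d. $N(0,\sigma^2)$ noise, and for the noise class of [1].

Two consequences follow.

- By Theorems 1 and 3(b), $r_\infty$ is the exact minimax uniform error over the class of [1], and classical scaling attains it. This closes the gap left there. The answer does not depend on $R$.
- By Theorem 2(2), classical scaling is not exactly minimax in $L_2$ over $\mathcal N_0$. Its worst-case error exceeds $r_2$ by the factor $\sqrt{1+(\kappa R)^{-2}}$.

**Theorem 4 (at most two moments).** Let $1<q\le2$. Consider $X\in\mathbb X$ and centered noise with $\|\varepsilon_{ij}\|_{L^q}\le m$. Put $\ell=1$ for $L_2$ and $\ell=\log n$ for $L_\infty$. The minimax rate is
$$r=(\ell/n)^{1-1/q}.$$
Precisely, classical scaling after clipping $D$ at $\tau=(n/\ell)^{1/q}$ has loss $O_P(r)$, uniformly over the class. Conversely, $\inf_Y\sup\mathbb P(L_*(Y)\ge cr)\ge\frac12$ for some $c>0$ and all large $n$.

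**Methods and credit.** The main step is Lemma 1, a two-sided deterministic comparison of the loss with a linear function of the noise. It needs the noise to have operator norm only a small multiple of $n$, whereas [1] uses a bound of order $\sqrt n$. The linear term itself appears in [1–3].

Clipping is a standard device [9]. Step 3 is a one-step correction in the sense of Le Cam, as used for random graphs in [10]. The $L_2$ lower bound is an in-probability form of the van Trees argument (compare [6]), using a second-order Stein identity as in [11]. The laws in Section 7 adapt those used for mean estimation in [12].

## 3. Three lemmas

Constants $c,C$ depend only on fixed parameters. In the upper bounds and in Theorem 2 we take $X$ centered, without loss of generality. Besides the scalar and matrix Bernstein inequalities, we use two results about independent random vectors $Z_k$ in a finite-dimensional normed space.

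**Fuk–Nagaev inequality** [13, Section 3]. Suppose the $Z_k$ are centered, $s>2$ and $0<\delta\le1$. Let $\Lambda=\sup_f\sum_k\mathbb Ef(Z_k)^2$, the supremum being over linear functionals of norm at most one. Then
$$\mathbb P\Big(\Big\|\sum Z_k\Big\|\ge(1+\delta)\mathbb E\Big\|\sum Z_k\Big\|+t\Big)\le e^{-t^2/((2+\delta)\Lambda)}+C_{s,\delta}\,t^{-s}\sum\mathbb E\|Z_k\|^s.\tag{FN}$$

**Lévy's inequality** [14, Proposition 2.3]. If the $Z_k$ are symmetric, then $\mathbb P(\max_k\|Z_k\|>t)\le2\,\mathbb P(\|\sum Z_k\|>t)$.

### 3.1 Deterministic linearization

Put
$$W=-\tfrac12H\mathcal EH,\qquad\Gamma=\Gamma(\mathcal E)=WX\Sigma^{-1}/n,\qquad P=X\Sigma^{-1}X^\top/n.$$
Then $B=XX^\top+W$, and $P$ is an orthogonal projection.

For $T\ge1$, call $\mathcal E$ **$(T,\eta)$-tame** if $\|W\|\le\eta n$ and $H\mathcal EH=H(\mathcal E_1+\mathcal E_2)H$, where the entries of $\mathcal E_1$ are bounded by $T$ and $\|\mathcal E_2\|_{\rm row}\le\eta n$.

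**Lemma 1.** There are $\eta_0,C>0$, depending only on $p,\kappa,R$, with the following property. If $\mathcal E$ is $(T,\eta)$-tame and $\eta\le\eta_0$, then for some orthogonal $Q$ the matrix $Z=\hat XQ-X$ satisfies:

(a) $|Z-(I-P/2)\Gamma|_2\le C\eta|\Gamma|_2$, and
$$|(I-P)\Gamma|_2-C\eta|\Gamma|_2\le L_2(\hat X)\le(1+C\eta)|\Gamma|_2;$$

(b) $|Z-\Gamma|_\infty\le C\eta|\Gamma|_\infty+CT|\Gamma|_2$;

(c) $(CT)^{-1}|\Gamma|_*\le L_*(\hat X)\le CT|\Gamma|_*$ for both losses.

*Proof.* Let $\gamma=|\Gamma|_2$, so $\gamma\le C\eta$. By polar decomposition, choose $Q$ so that $Y=\hat XQ$ has the form $Y=XM+V$, with $M$ symmetric positive semidefinite and $X^\top V=0$.

By Weyl's inequality, the eigenvalues of
$$S=Y^\top Y/n=M\Sigma M+V^\top V/n$$
lie in $[\kappa^{-2}/2,\,2\kappa^2]$. In particular $\|M\|\le C$. The eigenvalue equation $BY=nYS$ reads
$$YS=(X+\Gamma)\Sigma M+WV/n.\tag{1}$$

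(a) Applying $I-P$ to (1) gives
$$V=(I-P)\Gamma\,\Sigma MS^{-1}+(I-P)WVS^{-1}/n.\tag{2}$$
Thus $|V|_2\le C\gamma+C\eta|V|_2$, and so $|V|_2\le C\gamma$. Consequently $S=M\Sigma M+O(\gamma^2)$ and $\|M^{-1}\|\le C$.

Put $N=\Sigma^{-1}X^\top\Gamma/n$, which is $O(\gamma)$. Applying $\Sigma^{-1}X^\top/n$ to (1) gives
$$MS=(I+N)\Sigma M+\Gamma^\top V/n.$$
Multiplying on the right by $(\Sigma M)^{-1}$ yields $M^2=I+N+O(\gamma^2)$. Since $M\succeq0$, we have $\|M-I\|\le\|M^2-I\|\le C\gamma$. The identity $2(M-I)=M^2-I-(M-I)^2$ now gives
$$M=I+N/2+O(\gamma^2),\qquad\Sigma MS^{-1}=I+O(\gamma).$$

By (2), $|V-(I-P)\Gamma|_2\le C\eta\gamma$. Since $Z=X(M-I)+V$ and $XN=P\Gamma$, the expansion and the upper bound on $L_2$ follow. The columns of any rigid image of $X$ lie in the span of $\mathbf 1$ and the columns of $X$. Hence $L_2(\hat X)\ge|V|_2$, which gives the lower bound.

(b) We have $HV=V$, and $|HA|_\infty\le2|A|_\infty$ for every $A$. Therefore
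$$|WV|_\infty/n\le T|V|_2+\eta|V|_\infty\le CT\gamma+\eta|Z|_\infty.$$
Multiplying (1) by $S^{-1}$, we obtain
$$|Z-\Gamma|_\infty\le C\gamma(1+|\Gamma|_\infty)+CT\gamma+C\eta\big(|Z-\Gamma|_\infty+|\Gamma|_\infty\big).$$
For small $\eta_0$, rearranging proves (b).

(c) The upper bounds follow from (a) and (b). For the lower bounds, center an optimal alignment. This gives $Y'=\hat XQ'$, with $Q'$ orthogonal, such that $Z'=Y'-X$ satisfies $|Z'|_*\le2L_*(\hat X)$. From $BY'=Y'Y'^\top Y'$ we get
$$WX=Z'Y'^\top Y'+XZ'^\top Y'-WZ'.$$
Here $\|Y'\|\le C\sqrt n$ and $\|W\|_{\rm row}\le2(T+\eta)n$. So the right side has $|\cdot|_*$-norm at most $CTn|Z'|_*$. ∎

### 3.2 Linear statistics

Let $\zeta$ be symmetric with zero diagonal and independent centered entries above the diagonal, each of variance at most $\sigma^2$. Given deterministic, uniformly bounded vectors $a_{ij}\in\mathbb R^p$, let $G$ be the matrix with rows $g_i$, where
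$$g_i=\frac1n\sum_j\zeta_{ij}a_{ij},\qquad\Omega_i=\frac1n\sum_ja_{ij}a_{ij}^\top,\qquad\omega^2=\frac1n\sum_i\operatorname{tr}\Omega_i.$$
Let $\nu>0$ be a constant with $\max_i\|\Omega_i\|\le\nu^2$.

**Lemma 2.**

(a) $n\,\mathbb E|G|_2^2\le\sigma^2\omega^2$, and $|G-HG|_2+|PG|_2=O_P(1/n)$.

(b) If $\|\zeta_{ij}\|_{L^q}\le m$ with $q>2$, then for $\delta>0$ and $\beta\ge0$,
$$\mathbb P(\sqrt n|G|_2>\sigma\omega+\delta)\le Cn^{2-q},$$
$$\mathbb P\Big(|G|_\infty>(\sqrt{1+\beta}+\delta)\sigma\nu\sqrt{\tfrac{2\log n}n}\Big)\le Cn^{-\beta-c}+Cn^{2-q/2}(\log n)^{-q/2}.$$

(c) If $|\zeta_{ij}|\le\tau_n=o(\sqrt{n/\log n})$, then $|G|_\infty\le(1+o_P(1))\sigma\nu\sqrt{2\log n/n}$.

*Proof.* (a) The first claim follows from independence within each row. For the second, every entry of $\mathbf 1^\top G$ and of $X^\top G$ is centered with variance $O(1)$.

(b) View $G$ as a sum over pairs $i<j$, in the Frobenius norm. The summands have norm at most $C|\zeta_{ij}|/n$. For $\|F\|_F\le1$,
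$$\frac1{n^2}\sum_{i<j}(f_i^\top a_{ij}+f_j^\top a_{ji})^2\le\frac Cn.\tag{3}$$
So $\Lambda\le C/n$, and (FN) gives the first bound.

For the second bound, apply (FN) to each $ng_i$. Here $\mathbb E|ng_i|\le C\sqrt n$ and $\Lambda\le n\sigma^2\nu^2$. Take $t=(\sqrt{1+\beta}+\delta/2)\sigma\nu\sqrt{2n\log n}$, use a sufficiently small tolerance in (FN), and sum over $i$.

(c) For a unit vector $u$ and $t=(1+\delta)\sigma\nu\sqrt{2n\log n}$, Bernstein's inequality gives, for large $n$,
$$\mathbb P(nu^\top g_i>t)\le\exp\Big(-\frac{t^2}{2n\sigma^2\nu^2+C\tau_nt}\Big)\le n^{-1-c}.$$
Sum over $i$ and over a fixed $\delta$-net of the unit sphere. Then let $\delta\to0$. ∎

For integrable noise, take $\zeta=\mathcal E-\mathbb E\mathcal E$ and $a_{ij}=-\frac12\Sigma^{-1}x_j$. Then $\Omega_i=\Sigma^{-1}/4$, and
$$\Gamma=HG+\Gamma_0,\qquad|\Gamma_0|_*\le\frac{\|H(\mathbb E\mathcal E)H\|_{\rm row}}{2n}\,|X\Sigma^{-1}|_*.\tag{4}$$
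Also $|X\Sigma^{-1}|_2^2=\operatorname{tr}\Sigma^{-1}$ and $|HG-G|_\infty\le|G|_2$. From now on $G$ denotes this particular statistic.

### 3.3 Tameness

**Lemma 3.** In each case below, for every $\eta>0$ there is a constant $T$ such that $\mathcal E$ is $(T,\eta)$-tame with probability $1-o(1)$.

(a) The noise is in $\mathcal N(q,\sigma,m,b)$ with $q>2$. In this case the failure probability is $O(n^{2-q})$.

(b) The noise is i.i.d. and $\mathbb P(|\xi|>t)=o(t^{-2})$.

(c) $\|\varepsilon_{ij}\|_{L^q}\le m$ with $q>1$, $\max|\mathbb E\varepsilon_{ij}|=o(1)$, and $|\varepsilon_{ij}|\le\tau_n=o(n/\log n)$.

*Proof.* In all three cases $\|H(\mathbb E\mathcal E)H\|_{\rm row}=o(n)$, and the centered entries $\zeta_{ij}$ are uniformly integrable. Choose $T\ge1$ so that $u_{ij}=(|\zeta_{ij}|-T)_+$ has mean at most $\eta/4$. Set
$$\mathcal E_1=(\psi_T(\zeta_{ij})),\qquad\mathcal E_2=\zeta-\mathcal E_1+H(\mathbb E\mathcal E)H.$$
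The entries of $\mathcal E_1$ are bounded, and their means are at most $\eta/4$ in absolute value. By the matrix Bernstein inequality, $\|\mathcal E_1\|\le\eta n$ except with probability $2ne^{-cn}$. Since $2\|W\|\le\|\mathcal E_1\|+\|\mathcal E_2\|_{\rm row}$, it remains to show
$$\max_i\sum_ju_{ij}\le3\eta n/4.\tag{5}$$

In case (a), each row violates (5) with probability $O(n^{1-q})$, by (FN). In case (c), Bernstein's inequality bounds this probability by $e^{-cn/\tau_n}=o(1/n)$.

In case (b), all $u_{ij}$ are at most $n$ with probability $1-o(1)$. The variables $u_{ij}1\{u_{ij}\le n\}$ have second moment $O(\log n)$ and fourth moment $o(n^2)$. Their row sums therefore have fourth central moment $o(n^3)$. By Markov's inequality, each truncated row violates (5) with probability $o(1/n)$.

A union bound finishes each case. ∎

## 4. Classical scaling

### Proof of Theorem 1

Fix a small $\eta>0$. By Lemma 2(b), Lemma 3(a) and (4), outside an event of probability $O(n^{2-q})$ the noise is $(T,\eta)$-tame and
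$$\sqrt n\,|\Gamma|_2\le\tfrac12(\sigma+b)\sqrt{\operatorname{tr}\Sigma^{-1}}+\eta.$$
Lemma 1(a) gives the first claim. On the same event, Lemma 1(b) and (4) give
$$L_\infty(\hat X)\le(1+C\eta)|G|_\infty+O(Tn^{-1/2}).$$
The second claim follows from Lemma 2(b) with $\nu=\kappa/2$. ∎

### Proof of Theorem 2

Suppose $\mathbb P(|\xi|>t)=o(t^{-2})$. Lemmas 1(c) and 3(b) then give a constant $C$ such that
$$C^{-1}|\Gamma|_*\le L_*(\hat X)\le C|\Gamma|_*\quad\text{with probability }1-o(1).\tag{6}$$
Moreover $H(\mathbb E\mathcal E)H=-(\mathbb E\xi)H$, so $|\Gamma_0|_\infty=O(1/n)$.

**Part 1, sufficiency.** Split $\zeta$ as in Lemma 3. By (5), the contributions to $|G|_\infty$ of $\zeta-\mathcal E_1$ and of $\mathbb E\mathcal E_1$ are at most $C\eta$, with probability $1-o(1)$. The contribution of $\mathcal E_1-\mathbb E\mathcal E_1$ is $o_P(1)$ by Lemma 2(c). As $\eta$ is arbitrary, $|\Gamma|_\infty=o_P(1)$. Now apply (6).

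**Part 1, necessity.** Since $L_2\le L_\infty$, we may assume $L_2(\hat X)=o_P(1)$. Then, with probability $1-o(1)$,
$$\lambda_1(B)\le\|\hat X\|_F^2\le n(R+1)^2.$$
Put $K=8(R+1)^2$. Let $\mathcal A_n$ be the event that $|\varepsilon_{ij}|>Kn$ for some $i<j\le n-2$. On this event take the first such pair, and define
$$v_+=\tfrac12(e_i+e_j-e_{n-1}-e_n),\qquad v_-=\tfrac12(e_i-e_j+e_{n-1}-e_n).$$
These are unit vectors orthogonal to $\mathbf 1$. The five other noise entries on these four indices are independent of the choice of the pair. Hence
$$v_\pm^\top Bv_\pm\ge v_\pm^\top Wv_\pm=\mp\varepsilon_{ij}/4+O_P(1).$$
So $\lambda_1(B)\ge2n(R+1)^2-O_P(1)$ on $\mathcal A_n$, which forces $\mathbb P(\mathcal A_n)\to0$. By independence, $n^2\,\mathbb P(|\xi|>Kn)\to0$, which is the tail condition.

Consequently, (6) is available in both directions of Parts 2–4.

**Part 2, sufficiency.** We claim that
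$$\sqrt n|G|_2=\tfrac12\sqrt{\operatorname{Var}(\xi)\operatorname{tr}\Sigma^{-1}}+o_P(1).\tag{7}$$
First let $\xi$ be bounded. Then $\|G\|_F^2$ is a quadratic form in $(\zeta_{ij})_{i<j}$, with mean $\frac14(1-\frac1n)\operatorname{Var}(\xi)\operatorname{tr}\Sigma^{-1}$. Its matrix $A$ is positive semidefinite, with $\operatorname{tr}A\le C$ and, by (3), $\|A\|\le C/n$. Its variance is at most $C\|A\|_F^2\le C/n$, which proves (7).

In general, write $\xi-\mathbb E\xi$ as a bounded centered variable plus a centered variable of arbitrarily small variance. Lemma 2(a) controls the second part, so (7) persists.

By (4) and Lemma 2(a), we may replace $G$ in (7) by $\Gamma$ or by $(I-P)\Gamma$. Lemma 1(a), with $\eta$ arbitrarily small, gives the stated formula.

**Part 2, necessity.** Let $\mathcal E^s$ be the difference of $\mathcal E$ and an independent copy. Its entries are copies of a symmetric variable $\xi^s$. By (6) and the linearity of $\Gamma$, there is $K$ such that $\mathbb P(\sqrt n|\Gamma(\mathcal E^s)|_2>K)\le\frac14$ for large $n$.

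Let $\mathcal E^{s,T}$ be obtained by setting to zero the entries larger than $T$ in absolute value. It is the average of $\mathcal E^s$ and the matrix obtained by flipping the signs of those entries. These two matrices have the same law. Therefore
$$\mathbb P\big(\sqrt n|\Gamma(\mathcal E^{s,T})|_2>K\big)\le\tfrac12.$$
Applying (7) to this bounded noise gives $\mathbb E[(\xi^s)^2;|\xi^s|\le T]\le4K^2\kappa^2/p$ for every $T$. Thus $\xi^s$ has finite variance, and hence so does $\xi$.

**Parts 3 and 4, sufficiency.** In Part 4, put $\phi(t)=t^{-\alpha}$ and $u_n=n^{2/\alpha}$. In Part 3, put $\alpha=4$, $\phi(t)=t^{-4}\log^2t$ and $u_n=\sqrt{n\log n}$. In both cases $n^2\phi(Ku_n)\to c_0K^{-\alpha}$ for each fixed $K$, where $c_0>0$.

Suppose $\mathbb P(|\xi|>t)=O(\phi(t))$. Replacing $\xi$ by $\xi'=\xi1\{|\xi|\le Ku_n\}$ changes $\mathcal E$ with probability at most $CK^{-\alpha}+o(1)$. The mean and variance of $\xi'$ are bounded. Integrating the tail gives $\mathbb E|\xi'|^5\le C(Ku_n)^5\phi(Ku_n)$.

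For the truncated noise, apply (FN) with $s=5$ to each row. For large $n$,
$$\mathbb P\big(n|G|_\infty>C\sqrt n+Ku_n\big)\le n^{1-cK^2}+Cn^2\phi(Ku_n).$$
Letting $n\to\infty$ and then $K\to\infty$ shows that $|\Gamma|_\infty=O_P(u_n/n)$. Now apply (6).

**Parts 3 and 4, necessity.** Suppose $L_\infty(\hat X)=O_P(u_n/n)$. By (6), $|\Gamma(\mathcal E^s)|_\infty=O_P(u_n/n)$. Write
$$\Gamma(\mathcal E^s)=\sum_{i<j}\varepsilon^s_{ij}\Gamma^{ij},\qquad\Gamma^{ij}=-\frac1{2n}H(e_ix_j^\top+e_jx_i^\top)\Sigma^{-1}.$$
Comparing row $i$ of $\Gamma^{ij}$ with a row outside $\{i,j\}$ shows that $|\Gamma^{ij}|_\infty\ge c|x_j|/n$.

Since $\frac1n\sum_j|x_j|^2\ge\kappa^{-2}$ and $|x_j|\le R$, at least $cn$ points have $|x_j|\ge c$. So at least $cn^2$ pairs have $|\Gamma^{ij}|_\infty\ge c/n$. Lévy's inequality gives a constant $K$ such that, for large $n$,
$$\big(1-\mathbb P(|\xi^s|>Ku_n)\big)^{cn^2}\ge\tfrac12.$$
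Thus $\mathbb P(|\xi^s|>Ku_n)\le Cn^{-2}\le C'\phi(u_n)$. Since $u_{n+1}/u_n\to1$, monotonicity yields $\mathbb P(|\xi^s|>t)=O(\phi(t))$. Finally, $\mathbb P(|\xi-\operatorname{med}\xi|>t)\le2\,\mathbb P(|\xi^s|>t)$. ∎

## 5. Proof of Theorem 3(a)

It suffices to argue along an arbitrary sequence of models in the class.

**Clipping.** For $i\ne j$, write $\psi_\tau(d_{ij})=\Delta_{ij}+\mu+\bar\varepsilon_{ij}$. For large $\tau$ we have $|\Delta_{ij}+\mu|\le\tau/2$, and then
$$|\bar\varepsilon_{ij}|\le\min(|\varepsilon_{ij}-\mu|,2\tau),\qquad|\mathbb E\bar\varepsilon_{ij}|\le\mathbb E\big[|\varepsilon_{ij}-\mu|;\,|\varepsilon_{ij}-\mu|>\tau/2\big]\le m^q(\tau/2)^{1-q}.\tag{8}$$
Since $q>2$, the last bound is $o(n^{-1/2})$. Thus the noise $\bar D-\Delta$ lies in $\mathcal N(q,\sigma,2m,b_n)$ with $b_n\to0$. In this section $W$, $\zeta$ and $G$ refer to that noise.

**Linearization.** Step 3 of the estimator is equivariant under orthogonal maps. We may therefore assume $Y=X+Z$, with $Z$ as in Lemma 1. Lemmas 1–3, with $\eta$ arbitrarily small, give
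$$|Z-G|_2=o_P(n^{-1/2}),\qquad|Z-G|_\infty=o_P(r_\infty),\qquad|Z|_\infty=O_P(r_\infty).\tag{9}$$

Put $\bar\zeta_i=\frac1n\sum_j\zeta_{ij}$. By Lemma 2, $\max_i|\bar\zeta_i|=O_P(r_\infty)$, and the average of the $\bar\zeta_i$ is $O_P(1/n)$.

The noise has zero diagonal, so $W_{ii}$ equals its $i$th row mean minus half its overall mean. Hence, uniformly in $i$,
$$\rho_i=W_{ii}-2x_i^\top z_i-|z_i|^2=\mu/2+\bar\zeta_i-2x_i^\top z_i+o_P(n^{-1/2}).$$
By (9) and Lemma 2(a), $\frac1n\operatorname{tr}(X^\top Z)=o_P(n^{-1/2})$. Therefore $\bar\rho=\mu/2+o_P(n^{-1/2})$.

Let $J_i=\Sigma+x_ix_i^\top$. By (9), $(Y^\top Y/n+y_iy_i^\top)^{-1}y_i=J_i^{-1}x_i+O_P(r_\infty)$. So, uniformly in $i$,
$$\tilde x_i-x_i=z_i+\tfrac12J_i^{-1}x_i(\bar\zeta_i-2x_i^\top z_i)+o_P(n^{-1/2})=J_i^{-1}\big(\Sigma z_i+\tfrac12x_i\bar\zeta_i\big)+o_P(n^{-1/2}).$$
Substituting $g_i$ for $z_i$ shows that $|\tilde X-X-\tilde G|_*=o_P(r_*)$ for both norms, where $\tilde G$ has rows
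$$\tilde g_i=\frac1{2n}\sum_j\zeta_{ij}J_i^{-1}(x_i-x_j).$$

**The constants.** Since $\frac1n\sum_j(x_i-x_j)(x_i-x_j)^\top=J_i$, Lemma 2 applies to $\tilde G$ with $\Omega_i=J_i^{-1}/4\preceq\kappa^2I/4$. Part (c) gives $|\tilde G|_\infty\le(1+o_P(1))r_\infty$.

By the Sherman–Morrison formula and the identity $\frac1n\sum_ix_i^\top\Sigma^{-2}x_i=\operatorname{tr}\Sigma^{-1}$,
$$\frac1n\sum_i\operatorname{tr}J_i^{-1}=\operatorname{tr}\Sigma^{-1}-\frac1n\sum_i\frac{x_i^\top\Sigma^{-2}x_i}{1+x_i^\top\Sigma^{-1}x_i}\le\frac{\kappa^2R^2}{1+\kappa^2R^2}\operatorname{tr}\Sigma^{-1}.$$
As $\operatorname{tr}\Sigma^{-1}\le p\kappa^2$, part (b) gives $|\tilde G|_2\le(1+o_P(1))r_2$. ∎

## 6. Proof of Theorem 3(b)

### 6.1 The hard models

Fix $1<\kappa_0<\kappa$ and $0<R_0<R$ with $\kappa_0^2R_0^2>p$. Let $X^0$ have $n_0=\lfloor n/(2\kappa_0^2R_0^2)\rfloor$ points at each of $\pm R_0e_1,\dots,\pm R_0e_p$. Put the remaining points, a positive fraction of the total, at the origin.

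The covariance of $X^0$ is $\lambda I$, where $\lambda=2n_0R_0^2/n\to\kappa_0^{-2}$. Every $X$ with $|X-X^0|_\infty=o(1)$ belongs to $\mathbb X$ for large $n$.

Write $\Delta^0=\Delta(X^0)$ and $t_{ij}=\Delta_{ij}(X)-\Delta^0_{ij}$. Let $d_{ij}-\Delta^0_{ij}$ have law $\mathsf P_{t_{ij}}$, from one of two families:

- **Gaussian:** $\mathsf P_t=N(t,s^2)$, with $s=\sigma$.
- **Two-point:** $\mathsf P_t(\{\pm s\})=(1\pm t/s)/2$, with a fixed $0<s<\sigma$.

In both families the noise is centered. The two-point noise is bounded by $\sigma$ for large $n$, so it lies in $\mathcal N_0$.

The two-point noise also has the form $\Psi(\Delta_{ij},\xi_{ij})$ required in [1], with i.i.d. uniform $\xi_{ij}$. Indeed, $\Delta^0_{ij}$ is the element of $\{0,R_0^2,2R_0^2,4R_0^2\}$ nearest to $\Delta_{ij}$.

Direct computation gives the following for both families. As $t\to0$, the log-likelihood ratio $\ell_t=\log(d\mathsf P_t/d\mathsf P_0)$ satisfies
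$$\mathbb E_0\ell_t=-(1+o(1))\frac{t^2}{2s^2},\qquad\operatorname{Var}_0\ell_t=O(t^2).\tag{10}$$
The score is $\partial_t\ell_t=\varepsilon/v(t)$, where $\varepsilon$ is the noise and its variance $v(t)$ is $s^2$ or $s^2-t^2$. Also $\partial_t^2\ell_t$ is bounded for small $t$.

We prove the lower bounds with $(s,\kappa_0,R_0)$ in place of $(\sigma,\kappa,R)$. Taking these parameters close to $(\sigma,\kappa,R)$ then proves the theorem.

### 6.2 The uniform loss

Let $\mathcal I$ index $k=\lfloor n/\log^2n\rfloor$ points at the origin, and put
$$h=(1-\delta)s\kappa_0\sqrt{\log n/(2n)}.$$
For $\theta\in\{-1,1\}^{\mathcal I}$, obtain $X^\theta$ by moving each point $i\in\mathcal I$ to $\theta_ihe_1$. Let $\mathbb P_\theta$ be the resulting law of $D$.

*Step 1: a single estimate is accurate for at most $k+1$ values of $\theta$.* Given $Y$, let $\mathcal C(Y)$ be the set of $\theta$ for which the uniform loss of $Y$ against $X^\theta$ is at most $(1-\delta)h$. We claim that, for large $n$, this set is a chain in the coordinatewise order.

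If $\theta,\theta'\in\mathcal C(Y)$, there are an orthogonal $Q$ and a vector $w$ with
$$|x_i^\theta-Qx_i^{\theta'}-w|\le2(1-\delta)h\quad\text{for all }i.$$
Subtracting these relations at the points $\pm R_0e_1$ gives $|e_1-Qe_1|\le2h/R_0$.

Suppose $\theta$ and $\theta'$ are incomparable. Choose $i,j$ with $\theta_i=\theta'_j=1$ and $\theta_j=\theta'_i=-1$. Subtracting the relations at $i$ and $j$ gives $|e_1+Qe_1|\le2(1-\delta)$. Adding the two bounds yields $2\le2(1-\delta)+2h/R_0$, which is false for large $n$. Thus $\mathcal C(Y)$ is a chain, and $|\mathcal C(Y)|\le k+1$.

*Step 2: reduction to a product experiment.* Obtain $\mathbb Q_\theta$ from $\mathbb P_\theta$ by giving the law $\mathsf P_0$ to all entries with both indices in $\mathcal I$. These entries have $|t_{ij}|\le4h^2$. By (10),
$$\mathrm{KL}(\mathbb Q_\theta\|\mathbb P_\theta)\le Ck^2h^4\to0.$$
By Pinsker's inequality, it suffices to work with $\mathbb Q_\theta$.

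Relative to the law at $X^0$, the density of $\mathbb Q_\theta$ is $\prod_{i\in\mathcal I}f_{\theta_i}(D_i)$, where the blocks $D_i=(d_{ij})_{j\notin\mathcal I}$ are independent. For either sign of $\theta_i$,
$$\sum_{j\notin\mathcal I}t_{ij}^2=(n-k)h^4+4n\lambda h^2=(2+o(1))(1-\delta)^2s^2\log n.$$
By (10), $\log f_\pm$ has mean $-(1+o(1))(1-\delta)^2\log n$ and standard deviation $O(\sqrt{\log n})$ under the law at $X^0$. Jensen's inequality gives
$$\alpha_n:=\mathbb E_0\min(f_+,f_-)\ge\exp\big(\mathbb E_0\min(\log f_+,\log f_-)\big)\ge n^{-(1-\delta)^2-o(1)}.$$

*Step 3: conclusion.* Since $\mathbb E_0\max(f_+,f_-)=2-\alpha_n$, every estimator $Y$ satisfies
$$2^{-k}\sum_\theta\mathbb Q_\theta\big(\theta\in\mathcal C(Y)\big)\le(k+1)2^{-k}\,\mathbb E_0\max_\theta\prod_if_{\theta_i}(D_i)=(k+1)(1-\alpha_n/2)^k.$$
This tends to zero, because $k\alpha_n$ grows at least as a positive power of $n$. So the loss exceeds $(1-\delta)h$ with average probability tending to one. Since $\delta$ is arbitrary, this proves the bound for $L_\infty$.

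### 6.3 The root-mean-square loss

Fix $K>0$ and now let $X=X^0+h$, where $h$ is a random $n\times p$ matrix. Its entries are independent copies of $KU/\sqrt n$, where $U$ has density proportional to $(1-u^2)^4$ on $[-1,1]$. Probabilities below refer to the joint law of $(h,D)$.

Put $J_i=\lambda I+x_i^0x_i^{0\top}$. Let $A$ be the block-diagonal operator on $\mathbb R^{np}$ with blocks $\frac{s^2}{4n}J_i^{-1}$. Then
$$\operatorname{tr}A=\frac{s^2}4\Big(\frac p\lambda-\frac p{\lambda+R_0^2}\Big)\longrightarrow v_0^2:=\frac{s^2p\,\kappa_0^4R_0^2}{4(1+\kappa_0^2R_0^2)}.$$
Note that $v_0=\sqrt n\,r_2$ when $(s,\kappa_0,R_0)=(\sigma,\kappa,R)$.

*Step 1: a lower bound for estimating $h$.* We show that every statistic $F=F(D)$ satisfies
$$\|F-h\|_F\ge\frac{v_0^2}{v_0+C_1/K}-o_P(1),\tag{11}$$
where $C_1$ does not depend on $K$. Projecting $F$ onto the cube that supports $h$ can only reduce the error. So we assume that $F$ lies in this cube.

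Let $f(h,D)$ be the joint density and let $S=\nabla_h\log f$. Put
$$V=A(F-h),\qquad\Phi=\frac{\operatorname{div}_h(fV)}f=\langle F-h,AS\rangle-\operatorname{tr}A.$$
Then $\nabla\Phi=(\nabla^2\log f)V-AS$. Integrate by parts twice in $h$. The fourth-order zero of the prior density makes the boundary terms vanish and all integrals finite. We get
$$\mathbb E\Phi^2=-\mathbb E\langle V,\nabla\Phi\rangle=-\mathbb E\langle V,(\nabla^2\log f)V\rangle+\operatorname{tr}A^2.$$

Every coordinate of $V$ is $O(n^{-3/2})$. The expected sum of the absolute entries of $\nabla^2\log f$ is $O(n^2)$, because each observed pair contributes $O(1)$ and each of the $np$ prior factors contributes $O(n)$. Also $\operatorname{tr}A^2=O(1/n)$. Hence $\mathbb E\Phi^2=O(1/n)$, and
$$\langle F-h,AS\rangle=v_0^2+o_P(1).\tag{12}$$

Write $S=S^{\rm lik}+S^{\rm prior}$. By the law of large numbers, $\|AS^{\rm prior}\|_F\le C_1/K$ with probability $1-o(1)$. Row $i$ of $AS^{\rm lik}$ equals $\frac1n\sum_j\varepsilon_{ij}a_{ij}$, where
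$$a_{ij}=\frac{s^2}{2v(t_{ij})}J_i^{-1}(x_i-x_j),\qquad\frac1n\sum_ja_{ij}a_{ij}^\top=\tfrac14J_i^{-1}+o(1),$$
uniformly in $i$ and $h$. Lemma 2(b), applied conditionally on $h$ with variance bound $s^2$, gives $\|AS^{\rm lik}\|_F\le v_0+o_P(1)$. Now (12) and the Cauchy–Schwarz inequality prove (11).

*Step 2: removing the rigid motion.* Given an estimator $Y$, replace it by its rigid image nearest to $X^0$ in Frobenius norm. This does not change the loss. Let $\Pi$ be the orthogonal projection onto
$$\mathcal T=\{X^0\Xi+\mathbf 1w^\top:\ \Xi^\top=-\Xi,\ w\in\mathbb R^p\},$$
and define the statistic $F=(I-\Pi)(Y-X^0)$.

Work on the event $\sqrt nL_2(Y)\le v_0$. Choose an orthogonal $Q$ and a vector $w$ with $\|YQ+\mathbf 1w^\top-X\|_F=\sqrt nL_2(Y)$. Since $\|h\|_F\le K\sqrt p$, we have $\|Y-X^0\|_F=O(1)$. Therefore $\|X^0(Q-I)+\mathbf 1w^\top\|_F=O(1)$.

As $X^0$ is centered with covariance $\lambda I$, it follows that $\|Q-I\|=O(n^{-1/2})$. With $\Xi=(Q-Q^\top)/2$,
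$$Q-I-\Xi=-\tfrac12(Q-I)^\top(Q-I)=O(1/n).$$
Thus, with the remainder measured in Frobenius norm,
$$YQ+\mathbf 1w^\top-X=(Y-X^0-h)+(X^0\Xi+\mathbf 1w^\top)+O(n^{-1/2}).$$
Applying $I-\Pi$ gives, on this event,
$$\|F-h\|_F\le\sqrt nL_2(Y)+\|\Pi h\|_F+O(n^{-1/2}).$$

Finally, $\mathbb E\|\Pi h\|_F^2\le K^2\dim\mathcal T/n\to0$. By (11), every sequence of estimators satisfies
$$\sqrt nL_2(Y)\ge\frac{v_0^2}{v_0+C_1/K}-o_P(1).$$
Taking $K$ large completes the proof. ∎

## 7. Proof of Theorem 4

**Upper bound.** Note that $r=\tau^{1-q}$ and $\tau\ell=nr$. By (8) with $\mu=0$, the clipped noise is bounded by $2\tau$ and has means $O(r)$. Its second moments are at most $m^q(2\tau)^{2-q}\le C\tau r$.

Lemma 3(c) applies, since $\tau=o(n/\log n)$. By Lemma 1(c) and (4), it suffices to show that $|G|_*=O_P(r)$.

For $L_2$, this follows from $\mathbb E|G|_2^2\le C\tau r/n\le Cr^2$. For $L_\infty$ and $K\ge1$, Bernstein's inequality gives
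$$\mathbb P(|G|_\infty>Kr)\le2np\,e^{-cKnr/\tau}=2p\,n^{1-cK}.$$

**Lower bound.** Keep $X^0$ from Section 6.1. Put $\pi=\ell/n$ and $u=\frac m2\pi^{-1/q}$, so that $\pi u=mr/2$. For $|t|\le\pi u$, define
$$\mathsf P_t(\{0\})=1-\pi,\qquad\mathsf P_t(\{\pm u\})=(\pi\pm t/u)/2,$$
and generate $D$ as in Section 6.1. This law has mean $t$, and its centered $L^q$ norm is at most $m/2+|t|\le m$. Moreover,
$$\mathrm{KL}(\mathsf P_t\|\mathsf P_0)\le\chi^2(\mathsf P_t\|\mathsf P_0)=\frac{t^2}{\pi u^2}.$$

Let $k\asymp n$ be the number of points at the origin. For $\theta\in\{0,1\}^k$, move these points to $\theta_ihe_1$, where $h=c_1\pi u$ and $c_1$ is a small constant. At most $n\sum_i\theta_i$ squared distances change, each by at most $3R_0h$. Hence
$$\mathrm{KL}(\mathbb P_\theta\|\mathbb P_0)\le9R_0^2c_1^2\,\ell\sum_i\theta_i.$$
If $\theta_i\ne\theta'_i$, the distance from point $i$ to any point $j$ at $R_0e_1$ differs by $h$ between the two configurations. Under any rigid alignment, the errors at $i$ and $j$ therefore sum to at least $h$.

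- For $L_\infty$, use $0$ and the $k$ coordinate vectors. These configurations are $h/2$-separated, and the divergences are at most $Cc_1^2\log n$.
- For $L_2$, the Varshamov–Gilbert bound [15, Lemma 2.9] gives $0$ and at least $2^{k/8}$ other vectors, at mutual Hamming distance at least $k/8$. Any two of them yield $cn$ disjoint pairs $(i,j)$ as above, so they are $c'h$-separated in $L_2$. The divergences are at most $Cc_1^2k$.

Let $M\to\infty$ be the number of nonzero hypotheses. In both cases, for small $c_1$, all divergences are at most $\frac1{10}\log M$. By Fano's inequality [15, Theorem 2.5], every estimator errs by at least half the separation, under some hypothesis, with probability at least $\frac45-o(1)$. Since $h\asymp r$, the theorem follows. ∎
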